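\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}

\title{Flow tree formulae for the scattering of deep water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tree amplitudes of gravity waves on deep water, in one horizontal dimension, fall into sectors according to the number $p$ of negative wavenumbers. For $p=2$ they were recently expressed through the volume of a sliced box, the hydrotope. We prove a formula for every sector and every number of waves: the amplitude is a sum over flows on trees with exactly $p-1$ vertices, each weighted by a hydrotope. From it we deduce a soft theorem and determine, to all orders, which resonant processes have identically vanishing amplitude.
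\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Small gravity waves on the surface of a deep ideal fluid exchange energy through resonances. The strength of a resonance among $n$ waves is measured by a single number, called the $n$-wave interaction coefficient in fluid mechanics and the \textit{tree amplitude} in field theory. These numbers are the input of the Hamiltonian theory of water waves going back to Zakharov \cite{Zak}. By definition, they are sums over all trees with $n$ ends. Vertices of every valency occur, and their weights are themselves defined recursively.

In one horizontal dimension, these sums are much simpler than their definition suggests. Dyachenko and Zakharov \cite{DZ} found that the four-wave coefficient vanishes on all non-trivial resonances, see also Craig and Worfolk \cite{CW}. This cancellation underlies long-time existence results such as \cite{BFP}. The five-wave coefficients were computed by Dyachenko, Lvov and Zakharov \cite{DLZ} and by Lvov \cite{Lvov}. Depending on the directions and the relative sizes of the waves, they either vanish or are given by very short expressions.

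\subsection{Sectors and the hydrotope}
We regard all waves as incoming, so that both the wavenumbers and the frequencies sum to zero. The number $p$ of negative wavenumbers is called the \textit{sector}. Arkani-Hamed, Calisto, Ussembayev, Zhao and Zhou \cite{ACUZZ} obtained a formula for all $n$ in the sector $p=2$. Up to a prefactor, the amplitude is the volume of a box sliced by a hyperplane, which they call the \textit{hydrotope}. In particular, it is piecewise polynomial.

A reflection exchanges the sectors $p$ and $n-p$, and the sector $p=1$ vanishes. Thus the hydrotope accounts for all amplitudes with at most five waves. From six waves on, further sectors appear, and the amplitudes acquire poles at intermediate resonances. To our knowledge, no formula covering all sectors has been available.

\subsection{Results}
In Theorem~\ref{thm:main}, we give such a formula. The wavenumbers induce a flow on any tree with $n$ labelled ends. We show that one needs only the trees in which every vertex has exactly two outgoing edges. These have $p-1$ vertices, however large $n$ is. The weight of a vertex is the volume of a hydrotope times an explicit factor depending on its two outgoing edges. For $p=2$ there is a single tree, and we recover the formula of \cite{ACUZZ}.

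We give two applications. Theorem~\ref{thm:soft} describes the amplitude when one frequency tends to zero. Theorem~\ref{thm:null} extends the classical vanishing results to all orders and shows that they are complete: for $n\geq5$, a resonant process has identically vanishing amplitude if and only if $p\in\{1,n-1\}$. All statements concern the coefficients of the formal perturbation series at generic resonances. We make no claim about the convergence of this series.

Our formula is the analogue of the rules of Cachazo, Svr\v{c}ek and Witten \cite{CSW} for gluon amplitudes. The strategy of deriving such rules by a change of variables which linearises part of the action is due, in Yang--Mills theory, to Gorsky and Rosly \cite{GR} and to Mansfield \cite{Man}. We also use the conformal form of the water wave Lagrangian \cite{Balk,DKSZ} and the nilpotent plane waves of Rosly and Selivanov \cite{RS}. The new step is to parametrise the free surface by the complex coordinate $x+iy$. In suitable variables the action then has degree two in the modes of negative wavenumber, and its only interaction is a Grunsky operator. The Taylor coefficients of this operator are hydrotope volumes.

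\subsection{Structure of this paper}
Section~\ref{sec:prelim} defines the amplitudes. In Section~\ref{sec:results}, we introduce flow trees and state our results. The tree formula is proved in Section~\ref{sec:proof}, and the two applications in Section~\ref{sec:soft}.

\section{Preliminaries}
\label{sec:prelim}
We set the gravitational acceleration equal to $1$ and write $[n]=\{1,\dots,n\}$, where $n\geq4$. A subset of $[n]$ is called \textit{proper} if it is neither empty nor equal to $[n]$.

\subsection{Resonant configurations}
\begin{definition}
\label{def:conf}
A \textit{configuration} of $n$ waves is a pair $(k,\omega)$ of vectors in $(\R\setminus\{0\})^n$ such that
\[
\omega_i^2=|k_i|\quad\text{for all }i,\qquad \sum_i k_i=0,\qquad \sum_i\omega_i=0.
\]
Its \textit{sector} is $p=\#\{i: k_i<0\}$. For $I\subset[n]$, we put
\[
k_I=\sum_{i\in I}k_i,\qquad \omega_I=\sum_{i\in I}\omega_i,\qquad a_I=|k_I|.
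\]
The configuration is \textit{generic} if
\begin{enumerate}
\item $k_I\neq0$ for all proper $I$;
\item $\omega_I^2\neq a_I$ whenever $2\leq|I|\leq n-2$.
\end{enumerate}
\end{definition}

From now on we fix a generic configuration. For proper $I$, we set
\[
D_I=1-\omega_I^2/a_I.
\]
Then $D_I=D_{I^c}$, and $D_I=0$ exactly when $|I|\in\{1,n-1\}$.

\begin{remark}
\label{rem:pairs}
For $I=\{i,j\}$, condition (2) follows from condition (1). If $k_ik_j>0$, then $\omega_I^2-a_I=2\omega_i\omega_j\ne0$. If $k_ik_j<0$, then $a_I=|\omega_i+\omega_j|\,|\omega_i-\omega_j|\neq0$. In this case $\omega_I^2=a_I$ would give $|\omega_i+\omega_j|=|\omega_i-\omega_j|$, which is impossible.
\end{remark}

\subsection{The water wave action}
The fluid occupies the region $y<\eta(x,t)$. Its velocity potential $\phi$ is harmonic, decays as $y\to-\infty$, and satisfies $\phi_y-\eta_x\phi_x=\eta_t$ on the surface. With $\psi=\phi|_{y=\eta}$, the action is
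\begin{equation}
\label{equ:phys}
\frac12\iint\big(\psi\,\eta_t-\eta^2\big)\,dx\,dt .
\end{equation}
Amplitudes involve only terms which are at most linear in each of the $n$ plane waves $\exp(i(k_jx-\omega_jt))$. We therefore represent these waves by the generators of the algebra
\[
R=\R[e_1,\dots,e_n]/(e_1^2,\dots,e_n^2).
\]
We write $e_I=\prod_{i\in I}e_i$ and $f=\sum_I f_Ie_I$, and denote by $\fm$ the ideal generated by the $e_i$. There are two commuting derivations $f\mapsto f'=\partial f$ and $f\mapsto\dot f$, given by
\[
e_I'=k_Ie_I,\qquad \dot e_I=\omega_Ie_I.
\]
They stand for $-i\partial_x$ and $i\partial_t$. The integral over space and time becomes $\av{f}=f_{[n]}$. We have $\av{f'}=\av{\dot f}=0$, so we may integrate by parts.

Let $R_+$ and $R_-$ be the spans of the $e_I$ with $k_I>0$ and $k_I<0$, respectively. Let $f_\pm$ denote the corresponding components of $f$. Each of $R_\pm$ is closed under multiplication and is annihilated by $\av{\cdot}$. With $V=R_+\oplus R_-$, genericity gives
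\[
R=\R\oplus V\oplus\R e_{[n]}.
\]
The image of $\partial$ is $V$, and $\partial$ is invertible on $V$.

For $u\in\fm$, we call the symbol $w=\id+u$ a \textit{coordinate change}. We put $w'=1+u'$ and $\dot w=\dot u$, and define
\[
f\circ w=\sum_{j\geq0}\frac{u^j}{j!}\,\partial^jf .
\]
Thus $f\mapsto f\circ w$ is the algebra homomorphism with $e_I\circ w=e_I\exp(k_Iu)$.

The decaying harmonic extension of $e_I$ is $e_I\exp(a_Iy)$. On the surface it equals $e_I\circ(\id\pm\eta)$, according to the sign of $k_I$. Writing $\phi=-i\sum\Phi_Ie_I\exp(a_Iy)$, the boundary condition and the negative of \eqref{equ:phys} take the following form.

\begin{definition}
\label{def:action}
For $\eta\in\fm$, let $\Phi\in V$ be the solution of
\begin{equation}
\label{equ:kin}
\big(\Phi_+\circ(\id+\eta)-\Phi_-\circ(\id-\eta)\big)'=\dot\eta .
\end{equation}
We put $\Psi=\Phi_+\circ(\id+\eta)+\Phi_-\circ(\id-\eta)$ and
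\[
\cS(\eta)=\tfrac12\av{\Psi\dot\eta+\eta^2}.
\]
\end{definition}

Both sides of \eqref{equ:kin} lie in $V$. For proper $I$, the coefficient of $e_I$ reads $a_I\Phi_I+\dots=\omega_I\eta_I$, where the omitted terms involve only the $\Phi_J$ with $J\subsetneq I$. Hence $\Phi$ exists and is unique.

The element $e_{[n]}$ is annihilated by $\fm$ and by both derivations. Thus $\cS$ does not depend on $\eta_{[n]}$, and we regard it as a function on $V$.

\subsection{Tree amplitudes}
We call a map $V\to\fm$ \textit{graded} if the coefficient of $e_I$ in the image of $u$ is a linear combination, with constant coefficients, of the products $\prod_{J\in\rho}u_J$, where $\rho$ runs over the set partitions of $I$. Sums, products, derivatives, projections and coordinate changes preserve this property. In particular, $\Phi$ and $\Psi$ are graded functions of $\eta$.

To first order, we have $\Psi_I=\omega_I\eta_I/a_I$. It follows that $\cS$ is a function of the form
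\begin{equation}
\label{equ:form}
T(u)=\sum_{\{I,I^c\}}D_I\,u_Iu_{I^c}+\sum_{|\pi|\geq3}t_\pi\prod_{I\in\pi}u_I .
\end{equation}
Here the first sum is over the set partitions of $[n]$ into two blocks, the second is over those with at least three blocks, and the $t_\pi$ are constants.

By a \textit{tree} we mean a tree with $n$ ends labelled by $[n]$, all of whose vertices have valency at least $3$. The other edges are called \textit{inner}. Removing a vertex $v$ divides the ends into the blocks of a set partition $\pi(v)$. An inner edge $e$ divides them into two blocks $I,I^c$, and we write $a_e=a_I$, $\omega_e^2=\omega_I^2$ and $D_e=D_I$. We recall the standard Feynman expansion.

\begin{lemma}
\label{lem:feyn}
Let $T$ be as in \eqref{equ:form} and set $u_{\{i\}}=1$ for all $i$. Then $T$ depends only on the $u_I$ with $2\leq|I|\leq n-2$. As a function of these variables it has a unique critical point, and the critical value is
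\[
\sum_{\Gamma}\ \prod_{v}t_{\pi(v)}\prod_{e\text{ inner}}\Big(-\frac1{D_e}\Big),
\]
where the sum is over all trees.
\end{lemma}

\begin{proof}
A variable $u_I$ with $|I|=n-1$ can occur only in the first sum of \eqref{equ:form}, where its coefficient is zero. For $2\leq |I|\leq n-2$, the equation $\partial T/\partial u_{I^c}=0$ reads
\[
u_I=-\frac1{D_I}\sum_{\rho}t_{\rho\cup\{I^c\}}\prod_{J\in\rho}u_J ,
\]
where $\rho$ runs over the set partitions of $I$ with at least two blocks. This determines $u_I$ recursively as a sum over rooted trees with ends $I$.

We substitute these values into \eqref{equ:form}. The second sum counts the weight of each tree once for every vertex. The first sum counts it with the opposite sign once for every inner edge. The number of vertices exceeds the number of inner edges by one.
\end{proof}

\begin{definition}
The \textit{amplitude} $A_n(k,\omega)$ is the critical value of $\cS$ in the sense of Lemma~\ref{lem:feyn}.
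\end{definition}

By the lemma, this is the usual sum of tree diagrams for external waves of unit elevation. Other conventions differ from it by normalising factors.

\begin{remark}
\label{rem:mirror}
Replacing $k$ by $-k$ changes the sign of $\partial$ and exchanges $R_+$ with $R_-$. This leaves Definition~\ref{def:action} unchanged, so $A_n(-k,\omega)=A_n(k,\omega)$.
\end{remark}

\section{Flow trees and amplitudes}
\label{sec:results}
Let $\Gamma$ be a tree. Each edge, inner or not, divides $[n]$ into two blocks $I,I^c$ with $k_I>0$. We direct the edge from $I$ towards $I^c$ and give it the weight $a_I$. This is the unique flow on $\Gamma$ with inflow $k_i$ at the $i$-th end. At a vertex $v$, the outgoing edges correspond to the blocks $J\in\pi(v)$ with $k_J<0$.

\begin{definition}
A \textit{flow tree} for $(k,\omega)$ is a tree in which every vertex has exactly two outgoing edges. We denote the number of incoming edges at $v$ by $m_v$.
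\end{definition}

A flow tree with $N$ vertices has $N-1$ inner edges. Counting outgoing edges gives $2N=p+N-1$, and counting incoming edges gives $\sum m_v=(n-p)+(N-1)$. Therefore
\begin{equation}
\label{equ:count}
N=p-1,\qquad\sum_v m_v=n-2.
\end{equation}

For positive numbers $r_1,\dots,r_m$ and $0<a<\sum r_i$, the \textit{hydrotope} is
\[
H(r;a)=\Big\{t\in\R^m:\ 0\leq t_i\leq r_i,\ \sum_i t_i=a\Big\}.
\]
We measure its volume after forgetting any one coordinate, so that it has volume $1$ for $m=1$. The volume is always positive. Inclusion--exclusion on the conditions $t_i\leq r_i$ gives
\begin{equation}
\label{equ:vol}
(m-1)!\,\vol H(r;a)=\sum_{\substack{S\subset[m]\\ r_S<a}}(-1)^{|S|}(a-r_S)^{m-1},\qquad r_S=\sum_{i\in S}r_i .
\end{equation}

\begin{definition}
\label{def:mult}
Let $v$ be a vertex of a flow tree. Let $r=(r_1,\dots,r_{m_v})$ be the weights of its incoming edges, and let $J,K\in\pi(v)$ be the blocks of its outgoing edges. We set
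\begin{equation}
\label{equ:nu}
\nu(J,K)=a_J+a_K-\frac{(\omega_Ja_K-\omega_Ka_J)^2}{a_Ja_K}
=2\omega_J\omega_K+a_KD_J+a_JD_K .
\end{equation}
The \textit{multiplicity} of $v$ is
\[
\mu_v=(m_v-1)!\,\vol H(r;a_K)\cdot\nu(J,K).
\]
\end{definition}

The polytope $H(r;a_K)$ parametrises the ways of dividing each incoming flow between the two outgoing edges. Since $a_J+a_K=\sum r_i$, the map $t\mapsto r-t$ identifies it with $H(r;a_J)$. Hence $\mu_v$ is symmetric in $J$ and $K$.

\subsection{Results}
Our main result expresses every amplitude in terms of these multiplicities.

\begin{theorem}
\label{thm:main}
For every generic configuration of $n$ waves, in any sector, we have
\[
A_n(k,\omega)=2^{\,n-2}\sum_{\Gamma}\ \prod_{v}\mu_v\prod_{e\text{ inner}}\frac{a_e}{\omega_e^2-a_e}\,,
\]
where the sum is over all flow trees for $(k,\omega)$.
\end{theorem}

The hyperplanes $k_I=0$ form the \textit{resonance arrangement}, which also governs sums over flows in Hurwitz theory \cite{CJM}. We call the components of its complement \textit{chambers}.

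\begin{corollary}
\label{cor:cases}
The amplitudes have the following properties.
\begin{enumerate}
\item If $p\in\{1,n-1\}$, then $A_n=0$.
\item If $k_1$ and $k_2$ are the only negative wavenumbers, then
\[
A_n=2^{\,n-1}(n-3)!\ \omega_1\omega_2\,\vol H(k_3,\dots,k_n;\omega_1^2)\neq0 .
\]
\item For $k$ in a fixed chamber, $A_n$ is given by a homogeneous rational function of degree $2n-4$ in $\omega$. Its denominator divides $\prod(\omega_I^2-a_I)$, where the product is over the pairs $\{I,I^c\}$ with $2\leq|I|\leq n-2$.
\end{enumerate}
\end{corollary}

The first two parts are the known cases, the second being the formula of \cite{ACUZZ}. We next describe the effect of adding a very long wave.

\begin{theorem}
\label{thm:soft}
Consider a sequence of generic configurations of $n+1$ waves along which $\omega_{n+1}\to0$, while the first $n$ waves converge to a generic configuration $(k,\omega)$. Then
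\[
\lim\ \frac{A_{n+1}}{\omega_{n+1}^2}=2(n-2)\,A_n(k,\omega).
\]
\end{theorem}

By a \textit{process} we mean a choice of the signs of all $k_i$ and all $\omega_i$. Physically, the sign of $\omega_i$ says whether a wave is absorbed or emitted, and the sign of $k_i\omega_i$ gives its direction of travel.

\begin{theorem}
\label{thm:null}
Let $n\geq5$ and fix a process. There is a generic configuration with these signs and with $A_n\neq0$ if and only if each sign occurs at least twice among the $k_i$ and at least twice among the $\omega_i$. If the condition on the $\omega_i$ fails, there is no configuration with these signs at all.
\end{theorem}

\begin{example}
\label{ex:five}
Let $\omega=(1,2,6,-4,-5)$ and $k=(-1,-4,-36,16,25)$. Each flow tree has a single inner edge $e$, running from a vertex $u$ to a vertex $v$. There are seven such trees.
\[
\begin{array}{c|c|c|c|c|r}
\text{ends at }u & a_e & \mu_u & a_e/(\omega_e^2-a_e) & \mu_v & \text{product}\\ \hline
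1,4,5 & 40 & 77/5 & 5/3 & 24 & 616\\
2,4,5 & 37 & 3952/37 & 37/12 & 12 & 3952\\
3,4,5 & 5 & 36 & 5/4 & 4 & 180\\
1,4 & 15 & 32/5 & -5/2 & 96 & -1536\\
1,5 & 24 & 25/3 & -3 & 96 & -2400\\
2,4 & 12 & 32/3 & -3/2 & 12 & -192\\
2,5 & 21 & 100/7 & -7/4 & 12 & -300
\end{array}
\]
The last column sums to $320$, so $A_5=2560$. The reflected configuration $(-k,\omega)$ has only one flow tree. It gives
\[
2^4\cdot2!\cdot(-4)(-5)\cdot\vol H(1,4,36;16)=2560,
\]
in agreement with Remark~\ref{rem:mirror}.
\end{example}

\section{Proof of the flow tree formula}
\label{sec:proof}
We collect the rules for changing variables in Section~\ref{sec:setup}. In Sections~\ref{sec:conf} and~\ref{sec:complex}, we rewrite the action twice. We expand the result in Section~\ref{sec:grunsky} and conclude in Section~\ref{sec:end}.

\subsection{Formal set-up}
\label{sec:setup}
\begin{lemma}
\label{lem:coord}
Coordinate changes have the following properties.
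\begin{enumerate}
\item They form a group under $(\id+u)\circ(\id+v)=\id+v+u\circ(\id+v)$, and this group acts on $R$ from the right. Those with $u\in R_+$ form a subgroup which preserves $R_+$. The same holds for $R_-$.
\item If $g=f\circ w$, then $g'=(f'\circ w)\,w'$ and
\begin{equation}
\label{equ:chain}
(\dot f\circ w)\,w'=\dot g\,w'-g'\,\dot w .
\end{equation}
\item We have $\av{(f\circ w)\,w'}=\av f$ for all $f\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity $(f\circ w_1)\circ w_2=f\circ(w_1\circ w_2)$ is immediate on the generators $e_i$, and it implies associativity. The inverse of $\id+u$ is $\id+v$, where $v=-u\circ(\id+v)$. Since $\fm$ is nilpotent, this equation is solved by finitely many iterations starting from $v=0$. If $u\in R_\pm$, all iterates lie in $R_\pm$. This proves (1).

Differentiating $e_I\exp(k_Iu)$ gives $g'=(f'\circ w)w'$ and $\dot g=\dot f\circ w+(f'\circ w)\dot w$, and hence (2).

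By linearity, it suffices to check (3) in three cases. If $f\in V$, then $f=h'$ for some $h$, and $(f\circ w)w'=(h\circ w)'$, so both sides vanish. If $f=1$, both sides vanish as well. If $f=e_{[n]}$, then $(f\circ w)w'=f$.
\end{proof}

We call a graded map $V\to V$ \textit{triangular} if its linear part is the identity. Such a map has the form
\[
u_I\longmapsto u_I+(\text{a polynomial in the }u_J\text{ with }J\subsetneq I),
\]
and it fixes the coordinates $u_{\{i\}}$. After setting these equal to $1$, it induces a polynomial automorphism of the variables $u_I$ with $2\leq|I|\leq n-2$. Consequently, two functions of the form \eqref{equ:form} which are related by a triangular map have the same critical value.

\subsection{The conformal parametrisation}
\label{sec:conf}
Given $y\in V$, we define three coordinate changes
\[
x=\id+y_+-y_-,\qquad z=\id+2y_+,\qquad \bar z=\id-2y_-,
\]
and put $\eta=y\circ x^{-1}$. After discarding the coefficient $\eta_{[n]}$, the map $y\mapsto\eta$ is triangular. The following lemma is the conformal Lagrangian of \cite{Balk,DKSZ} in our notation.

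\begin{lemma}
\label{lem:conf}
Let $\Theta=\dot y\,x'-y'\,\dot x$. Then
\[
\cS(\eta)=-\av{\Theta\,\partial^{-1}\Theta_-}+\tfrac12\av{y^2x'}.
\]
\end{lemma}

\begin{proof}
Since $\eta\circ x=y$, we have $(\id+\eta)\circ x=z$ and $(\id-\eta)\circ x=\bar z$. Put $\alpha=\Phi_+\circ z$ and $\beta=\Phi_-\circ\bar z$. Then $\Psi\circ x=\alpha+\beta$. By Lemma~\ref{lem:coord}(1), we have $\alpha\in R_+$ and $\beta\in R_-$.

Equation \eqref{equ:chain} gives $(\dot\eta\circ x)x'=\Theta$. Composing \eqref{equ:kin} with $x$ and multiplying by $x'$, we obtain $\alpha'-\beta'=\Theta$. In particular, $\beta=-\partial^{-1}\Theta_-$. By Lemma~\ref{lem:coord}(3),
\[
\av{\Psi\dot\eta}=\av{(\alpha+\beta)(\alpha'-\beta')}=\av{\beta\alpha'}-\av{\alpha\beta'}=2\av{\beta\alpha'}=2\av{\beta\,\Theta}.
\]
Likewise, $\av{\eta^2}=\av{y^2x'}$.
\end{proof}

\subsection{The complex parametrisation}
\label{sec:complex}
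We now use $z$ as the coordinate along the surface. We set
\[
Y=y\circ z^{-1},\qquad b=y_+\circ z^{-1}\in R_+,\qquad c=Y_-\in R_- .
\]
The map $y\mapsto b+c$ is triangular, and
\begin{equation}
\label{equ:zinv}
z^{-1}=\id-2b .
\end{equation}
The space $U=R_+\oplus\R e_{[n]}$ is preserved by both derivations, by composition with $z^{\pm1}$, and by multiplication with $z'$. For $f\in R_-$, we define
\[
Ff=(f\circ z)_-\circ z^{-1},\qquad Gf=(Ff)_+ .
\]
These are formal versions of the Faber and Grunsky operators of $z$, see \cite{Pom}. They depend only on $b$. Since $f\circ z-(f\circ z)_-\in U$, we have $Ff-f\in U$. Thus
\begin{equation}
\label{equ:faber}
Ff\equiv f+Gf\quad\text{modulo }\R e_{[n]} .
\end{equation}
Finally, we write $Dc=\sum_J D_Jc_Je_J$.

\begin{proposition}
\label{prop:action}
In the variables $b$ and $c$, the action is
\[
\cS=\av{b\,Dc}+\av{Dc\cdot Gc}-\av{\dot c\cdot G\,\partial^{-1}\dot c}.
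\]
In particular, it has degree at most two in $c$.
\end{proposition}

\begin{proof}
We have $Y-c\in U$, and therefore $y-c\circ z\in U$. This shows that $y_-=(c\circ z)_-$. Hence $Y=b+Fc$, and by \eqref{equ:faber}
\begin{equation}
\label{equ:Y}
Y\equiv c+(b+Gc)\quad\text{modulo }\R e_{[n]},\qquad b+Gc\in R_+ .
\end{equation}

We first treat the second term of Lemma~\ref{lem:conf}. As $z'=x'+y'$ and $\av{y^2y'}=0$, we get
\begin{equation}
\label{equ:pot}
\tfrac12\av{y^2x'}=\tfrac12\av{y^2z'}=\tfrac12\av{Y^2}=\av{(b+Gc)\,c}.
\end{equation}

For the first term, we use $z'=x'+y'$ and $\dot z=\dot x+\dot y$, followed by \eqref{equ:chain}. This gives
\[
\Theta=\dot y\,z'-y'\,\dot z=(\dot Y\circ z)\,z'.
\]
Let $h=\partial^{-1}\dot c\in R_-$. Since $\dot Y-\dot c\in U$, we find
\[
\Theta_-=\big((\dot c\circ z)z'\big)_-=\big((h\circ z)_-\big)',
\qquad\text{so that}\qquad
\partial^{-1}\Theta_-=(Fh)\circ z .
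\]
We apply Lemma~\ref{lem:coord}(3), then \eqref{equ:faber} and \eqref{equ:Y}, and integrate by parts in time. The result is
\begin{equation}
\label{equ:kinetic}
-\av{\Theta\,\partial^{-1}\Theta_-}=-\av{\dot Y\,(h+Gh)}=\av{(b+Gc)\,\dot h}-\av{\dot c\cdot Gh}.
\end{equation}
For $k_J<0$, we have $\dot h_J=-\omega_J^2c_J/a_J$. Thus $c+\dot h=Dc$, and the claim follows by adding \eqref{equ:pot} and \eqref{equ:kinetic}.
\end{proof}

\subsection{Grunsky coefficients and hydrotopes}
\label{sec:grunsky}
It remains to expand $G$ in powers of $b$. We call a set partition $\rho$ of a subset of $[n]$ \textit{positive} if $k_B>0$ for all blocks $B\in\rho$. In this case we write $b_\rho=\prod_{B\in\rho}b_B$. For $\lambda\in\R$ and $E\subset[n]$, we have
\begin{equation}
\label{equ:exp}
\big(\exp(\lambda b)\big)_E=\sum_{\rho}\lambda^{|\rho|}\,b_\rho ,
\end{equation}
where $\rho$ runs over the positive partitions of $E$.

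\begin{lemma}
\label{lem:grunsky}
Let $k_J<0$ and $k_K<0$. Then $\av{e_J\,Ge_K}=a_K\,\gamma_{JK}$, where $\gamma_{JK}=0$ if $J\cap K\neq\emptyset$, and otherwise
\[
\gamma_{JK}=\sum_{\rho}2^{|\rho|}\,(|\rho|-1)!\ \vol H\big((k_B)_{B\in\rho};a_K\big)\ b_\rho .
\]
The sum is over the positive partitions of $[n]\setminus(J\cup K)$. Moreover, $\gamma_{JK}=\gamma_{KJ}$.
\end{lemma}

\begin{proof}
Let $L$ be proper. By \eqref{equ:zinv} and $k_{L^c}=-k_L$, we have
\[
e_L\circ z^{-1}=e_L\exp(-2k_Lb),\qquad e_{L^c}\circ z^{-1}=e_{L^c}\exp(2k_Lb).
\]
Lemma~\ref{lem:coord} then gives the following form of Lagrange inversion:
\[
k_L\,(e_K\circ z)_L=\av{e_{L^c}\,(e_K\circ z)'}=\av{(e_{L^c}\circ z^{-1})\,e_K'}=k_K\av{e_{L^c}\,e_K\exp(2k_Lb)} .
\]
This vanishes unless $K\subset L$. Keeping the terms with $k_L<0$ and composing with $z^{-1}$, we obtain
\[
Fe_K=\sum_{\substack{L\supset K\\ k_L<0}}\frac{a_K}{a_L}\,\big(\exp(-2a_Lb)\big)_{L\setminus K}\ e_L\exp(2a_Lb).
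\]
By \eqref{equ:faber} and $\av{e_Je_K}=0$, we have $\av{e_JGe_K}=\av{e_JFe_K}$. Therefore
\[
\av{e_J\,Ge_K}=a_K\sum_{\substack{K\subset L\subset J^c\\ k_L<0}}\frac1{a_L}\,\big(\exp(-2a_Lb)\big)_{L\setminus K}\,\big(\exp(2a_Lb)\big)_{J^c\setminus L}\,.
\]
The sum is empty if $J$ meets $K$.

Suppose that $J$ and $K$ are disjoint, and expand both factors by \eqref{equ:exp}. The terms are indexed by a positive partition $\rho$ of $[n]\setminus(J\cup K)$, together with the subset $S\subset\rho$ of blocks which make up $L\setminus K$. Since $k_J+k_K<0$, the partition $\rho$ is not empty. Put $r_S=\sum_{B\in S}k_B$. The condition $k_L<0$ means $r_S<a_K$, and then $a_L=a_K-r_S$. Thus the coefficient of $b_\rho$ is
\[
a_K\,2^{|\rho|}\sum_{\substack{S\subset\rho\\ r_S<a_K}}(-1)^{|S|}(a_K-r_S)^{|\rho|-1},
\]
and \eqref{equ:vol} gives the stated formula. The symmetry follows from $\sum_{B\in\rho}k_B=a_J+a_K$, as in the discussion after Definition~\ref{def:mult}.
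\end{proof}

\subsection{Summation over trees}
\label{sec:end}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k_K<0$, we have $\partial^{-1}e_K=-e_K/a_K$. Inserting Lemma~\ref{lem:grunsky} into Proposition~\ref{prop:action}, we obtain
\[
\cS=\sum_{k_I>0}D_I\,b_Ic_{I^c}+\sum_{(J,K)}\big(a_KD_J+\omega_J\omega_K\big)\,\gamma_{JK}\,c_Jc_K .
\]
The second sum is over ordered pairs of disjoint sets with $k_J,k_K<0$. By the symmetry of $\gamma_{JK}$ and by \eqref{equ:nu}, it equals
\[
\sum_{\{J,K\}}\nu(J,K)\,\gamma_{JK}\,c_Jc_K .
\]
Hence, as a function of $u=b+c$, the action is again of the form \eqref{equ:form}. The coefficient $t_\pi$ vanishes unless $\pi$ has exactly two blocks of negative wavenumber. If $v$ is a vertex of a flow tree, then $t_{\pi(v)}=2^{m_v}\mu_v$.

The variables $\eta$ and $u$ are related by triangular maps, so the critical value in the new variables is still $A_n$. We compute it by Lemma~\ref{lem:feyn}. Only flow trees contribute. The factor of an inner edge is $-1/D_e=a_e/(\omega_e^2-a_e)$, and $\prod_v2^{m_v}=2^{n-2}$ by \eqref{equ:count}.
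\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
By \eqref{equ:count}, there is no flow tree for $p=1$. The case $p=n-1$ follows by Remark~\ref{rem:mirror}. For $p=2$, the only flow tree has a single vertex, with $m_v=n-2$ and $\nu(\{1\},\{2\})=2\omega_1\omega_2$. This proves (1) and (2).

In a fixed chamber, the set of flow trees is constant and each $a_I$ is a quadratic form in $\omega$. The range of summation in \eqref{equ:vol} is constant as well, so each volume is a polynomial of degree $2(m_v-1)$. By the second expression in \eqref{equ:nu}, the factor $\nu(J,K)$ becomes a polynomial after multiplication by $a_e$ for each outgoing inner edge $e$ at $v$. Every inner edge is outgoing at exactly one vertex, so these factors are supplied by the numerators of the edge weights. The total degree is $\sum_v2m_v=2n-4$, which proves (3).
\end{proof}

\section{Soft waves and null processes}
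\label{sec:soft}
We now prove the two applications. Both rest on the fact that a long wave of positive wavenumber cannot create a new vertex in a flow tree.

\begin{proof}[Proof of Theorem~\ref{thm:soft}]
We split the sequence according to the sign of $k_{n+1}$. By Remark~\ref{rem:mirror}, we may then assume that $k_{n+1}=\omega_{n+1}^2>0$. Far enough along the sequence, for every proper $I\subset[n]$, the numbers $k_I$ and $k_I+k_{n+1}$ are bounded away from zero and have the sign of their limit.

Consider a flow tree with $n+1$ ends, and let $v$ be the vertex at which the end $n+1$ comes in. If this were the only incoming edge at $v$, the two outgoing weights would sum to $k_{n+1}$. This is impossible far enough along the sequence, since these weights are of the form $a_I$ with $I\subset[n]$ proper. Thus deleting the end $n+1$ leaves a flow tree for $(k,\omega)$. Conversely, attaching this end to any vertex of a flow tree for $(k,\omega)$ gives a flow tree with $n+1$ ends.

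We fix a flow tree $\Gamma$ for $(k,\omega)$ and attach the new end at $v$. The edge factors, the factors $\nu$, and the volumes at the other vertices converge to those of $\Gamma$. Let $r_1,\dots,r_{m_v}$ be the remaining incoming weights at $v$, and let $a$ be one of the outgoing weights. Then
\[
\vol H(r_1,\dots,r_{m_v},k_{n+1};a)=\int_0^{k_{n+1}}\vol H(r_1,\dots,r_{m_v};a-t)\,dt .
\]
The function $\vol H(r;a)$ is continuous in the region $0<a<\sum r_i$. Taking the factorials into account, we see that the new multiplicity of $v$, divided by $k_{n+1}$, converges to $m_v\mu_v$.

Summing over $v$ gives the factor $\sum m_v=n-2$. The prefactor in Theorem~\ref{thm:main} contributes a further factor $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:null}]
We first prove necessity. The frequencies sum to zero, so both signs occur among them. Suppose that one sign occurs only once, say at $\omega_1$. Then $|\omega_1|=\sum_{i>1}|\omega_i|$, and so $|k_1|>\sum_{i>1}|k_i|$. This contradicts $\sum k_i=0$. Both signs also occur among the wavenumbers. If one of them occurs only once, then $A_n=0$ by Corollary~\ref{cor:cases}(1).

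For sufficiency, we begin with $n=5$. The sign changes $k\mapsto-k$ and $\omega\mapsto-\omega$ preserve genericity. Up to these and a relabelling, exactly three processes satisfy the condition. In each of them $k_1,k_2,k_3<0<k_4,k_5$, and they are realised by
\[
\omega=(1,2,6,-4,-5),\qquad(4,6,-1,-2,-7),\qquad(3,6,-10,9,-8).
\]
One checks directly that $k_I\neq0$ for all proper $I$. By Remark~\ref{rem:pairs} and passage to complements, the three configurations are generic. Every generic configuration of five waves with $p\in\{2,3\}$ has non-zero amplitude, by Corollary~\ref{cor:cases}(2) and Remark~\ref{rem:mirror}.

Next, we show that any process satisfying the condition contains five waves which satisfy it. Call $(\operatorname{sgn}k_i,\operatorname{sgn}\omega_i)$ the type of the $i$-th wave. If all four types occur, we choose one wave of each. If a type $(\sigma,\epsilon)$ is missing, then both $(\sigma,-\epsilon)$ and $(-\sigma,\epsilon)$ occur at least twice, and we choose two waves of each. In both cases we add an arbitrary fifth wave.

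It remains to show that a wave of any prescribed type $(\sigma,\epsilon)$ can be added to a generic configuration $(k,\omega)$ with $A_n\neq0$. Put $\sigma_i=\operatorname{sgn}k_i$. The numbers $\sigma_i\omega_i$ are not all equal, since otherwise two wavenumbers would sum to zero. Hence the map
\[
\omega\longmapsto\Big(\sum_i\omega_i,\ \sum_i\sigma_i\omega_i^2\Big)
\]
is a submersion at the given point. For small $\delta>0$, we therefore find configurations of $n+1$ waves with $\omega_{n+1}=\epsilon\delta$ and $k_{n+1}=\sigma\delta^2$, whose first $n$ waves converge to $(k,\omega)$ as $\delta\to0$.

These configurations are generic for small $\delta$. By passing to complements, it suffices to check the sets $I\cup\{n+1\}$ with $I\subsetneq[n]$. Condition (1) of Definition~\ref{def:conf} is clear for $I=\emptyset$ and holds by continuity otherwise. Condition (2) holds by Remark~\ref{rem:pairs} for $|I|=1$, and by continuity for $2\leq|I|\leq n-2$. Theorem~\ref{thm:soft} now shows that $A_{n+1}\neq0$ for small $\delta$. Adding the remaining waves one at a time completes the proof.
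\end{proof}

\end{document}
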